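\documentclass[11pt,oneside,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\irr}{\mathfrak{f}}
\newcommand{\lam}{\lambda}
\newcommand{\vac}{|0\rangle}
\newcommand{\coh}[1]{|#1\rangle}
\newcommand{\jump}[1]{[\![#1]\!]}
\newcommand{\pole}[1]{(\!(#1)\!)}
\newcommand{\nop}[1]{{:}\,#1\,{:}}

\begin{document}

\title[The OPE for irregular vertex algebras]
{A short proof of the operator product expansion for irregular vertex algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

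\begin{abstract}
We give a short proof of the operator product expansion for the irregular
vertex algebras of Ikeda and Shamoto. Modulo any power of the ideal of
internal parameters, irregular vertex operators obey the ordinary axioms, and
the expansion can be read off from one three-point function. The normally
ordered product in the original statement needs a correction. We show that the
formula fails with the original definition, and prove it with the only
definition for which it can hold.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
The operator product expansion (OPE) of Belavin-Polyakov-Zamolodchikov
\cite{BPZ} becomes a theorem in the theory of vertex algebras \cite{B,FLM},
where it follows from locality and translation covariance. All singularities
there are poles. Exponential singularities appear when coherent states are
allowed, as in the works of Gaiotto \cite{G}, Gaiotto-Teschner \cite{GT},
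Nagoya-Sun \cite{NS} and Nagoya \cite{N}. Ikeda-Shamoto \cite{IS} axiomatized
this situation by \textit{irregular vertex algebras}, and their main theorem
is an OPE for irregular vertex operators.

The purpose of this paper is to prove that OPE directly from the axioms. We
state the result in Section \ref{intro OPE}, and describe the proof and its
sources in Section \ref{intro proof}.

\subsection{The operator product expansion}\label{intro OPE}
States $A$ and $B$ of an irregular vertex algebra carry internal parameters
$\lam$ and $\mu$, and
\begin{equation}\label{modes}
Y(A,z)B=e^{\irr(z;\lam,\mu)}\sum_{n\in\Z}A'_{(n)}B\,z^{-n-1},
\qquad A'_{(n)}B=0\quad(n\gg0),
\end{equation}
where $\irr$ is a fixed polynomial in $z^{-1}$. Locality says that the series
\begin{equation}\label{PQ}
P=e^{-\irr(z-w;\lam,\mu)}_{|z|>|w|}Y(A,z)Y(B,w),\qquad
Q=e^{-\irr(z-w;\lam,\mu)}_{|w|>|z|}Y(B,w)Y(A,z)
\end{equation}
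agree after multiplication by a power of $z-w$. Let $\nop{Y(A,z)Y(B,w)}$ be
the sum of the part of $P$ with non-negative powers of $z$ and the part of $Q$
with negative powers of $z$.

\begin{theorem}[Theorem \ref{ope}]
In every irregular vertex algebra, and in the domain $|z|>|w|$,
\begin{equation}\label{OPE}
Y(A,z)Y(B,w)=e^{\irr(z-w;\lam,\mu)}
\Biggl(\sum_{n\geq0}\frac{Y(A'_{(n)}B,w)}{(z-w)^{n+1}}
+\nop{Y(A,z)Y(B,w)}\Biggr).
\end{equation}
The last term is regular along $z=w$, and its Taylor coefficients there are
the vertex operators $Y(A'_{(-n-1)}B,w)$, $n\geq0$.
\end{theorem}

The hypotheses, the formula and the singular part are those of
\cite[Theorems 1.1 and 4.10]{IS}. The normally ordered product is not that of
\cite[Definition 4.7]{IS}, and this change cannot be avoided.
\textit{With that definition the formula is false}, already for two coherent
states of the irregular Heisenberg algebra (Proposition \ref{counter}). Since
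the exponential is invertible, \eqref{OPE} determines its own last term, so
ours is the only definition that makes it true. The two definitions coincide
when $\irr=0$ or $\lam=0$.

\subsection{The proof and earlier work}\label{intro proof}
The argument of \cite{IS}, the only earlier one that we know, carries the
exponentials through the classical theory. It uses skew symmetry and
associativity, and then a residue formula for the normally ordered product,
Dong's lemma and Goddard's uniqueness theorem.

We remove the exponentials at the outset. Modulo a power of the ideal of
internal parameters, $e^{\pm\irr}$ are Laurent polynomials, so irregular
locality becomes ordinary locality (Lemma \ref{reduction}). One translation of
the three-point function then gives associativity (Proposition \ref{three}),
and subtracting the polar part along $z=w$ gives the OPE. No delta functions,
Dong's lemma or uniqueness theorem are needed, and no result of \cite{IS} or of
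the classical theory is assumed.

The tools themselves are known. Reduction modulo powers of a parameter is the
standard method for $\hbar$-adic vertex algebras, due to Etingof-Kazhdan
\cite{EK} and Li \cite{L1,L2}. Proposition \ref{three} is the classical
associativity theorem \cite{FHL,FBZ}. Its derivation from symmetry and
translation covariance of correlation functions follows an idea of Goddard
\cite{God}; see also Anguelova-Bergvelt \cite{AB}. The last step is the usual
splitting into singular and normally ordered parts \cite{Kac}, done by partial
fractions in the spirit of \cite{FLM,FHL}. Products twisted by the factor in
the locality axiom occur for generalized and logarithmic vertex algebras
\cite{BK,BV}. What we add is the observation that the reduction applies to
irregular vertex algebras, the corrected product, and the counterexample.

\subsection{Notations}\label{notation}
For a vector space $M$, put
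$M\{z,w\}\coloneqq M\jump{z,w}[z^{-1},w^{-1},(z-w)^{-1}]$ and $x\coloneqq z-w$.
Expansion in $|z|>|w|$, in $|w|>|z|$ and in $|w|>|x|$ gives injective maps
$\iota_1,\iota_2,\iota_3$ from $M\{z,w\}$ to
\[
M\pole{z}\pole{w},\qquad M\pole{w}\pole{z},\qquad M\pole{w}\pole{x},
\]
respectively. In each of these three spaces, a non-zero element of $\C[z,w]$
can be cancelled. For a formal series $X$, we write $X_+$ and $X_-$ for its
parts with non-negative and with negative powers of $z$. Statement numbers in
\cite{IS} refer to the arXiv version.

\section{Irregular vertex algebras}\label{IVA}
This section recalls the part of \cite[Definition 3.12]{IS} that we use.

\subsection{Internal parameters}
Let $\mathcal{O}_S=\C[\lam_j]_{j\in J}$, with finitely many variables of
negative degree, and let $\m_S=(\lam_j)_{j\in J}$. The space of states is a
graded $\mathcal{O}_S$-module $U$, denoted by $\mathcal{U}^\circ$ in \cite{IS}.
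It has a decreasing filtration with $F^\ell=U$ for some $\ell$,
$\m_SF^i\subset F^{i+1}$ and $\bigcap_iF^i=0$. Hence $\bigcap_k\m_S^kU=0$.

Let $R=\C[\lam_j,\mu_j,\nu_j]_{j\in J}$, and let $\m$ be the ideal generated by
all its variables. For
$\alpha\in\Lambda\coloneqq\Z_{\geq0}\lam+\Z_{\geq0}\mu+\Z_{\geq0}\nu$, let
$U_\alpha=R\otimes_{\mathcal{O}_S}U$ be the pullback along
$\lam_j\mapsto\alpha_j$. The module $U_0$ is free. For $\alpha\neq0$, a linear
change of coordinates identifies $U_\alpha$ with the polynomials over $U$ in
the remaining variables. In both cases $\bigcap_k\m^kU_\alpha=0$. Thus
$U_\alpha$ embeds in its $\m$-adic completion $\widehat{U}_\alpha$, which we
take degree by degree.

\subsection{The axioms}
The \textit{irregularity} $\irr(z;\lam,\mu)$ is a polynomial in $z^{-1}$
without constant term, with coefficients in $\C[\lam_j,\mu_j]_{j\in J}$. It is
additive in $\lam$ and in $\mu$, and $\irr(z;\lam,\mu)=\irr(-z;\mu,\lam)$. In
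particular its coefficients lie in $\m$, so that
\begin{equation}\label{key}
e^{\irr(z;\lam,\mu)}\text{ and }e^{-\irr(z;\lam,\mu)}
\text{ are polynomials in $z^{-1}$ modulo $\m^k$, for every $k$.}
\end{equation}
The \textit{vacuum} $\vac\in U_0$ is the class of the coherent state, and the
\textit{translation operator} $T$ is an $\mathcal{O}_S$-linear endomorphism of
$U$. For $A\in U_\lam$ and $B\in U_\mu$, the following hold.
\begin{itemize}
\item[(A1)] $Y(A,z)B=e^{\irr(z;\lam,\mu)}Y'(A,z)B$, where
$Y'\colon U_\lam\times U_\mu\to U_{\lam+\mu}\pole{z}$ is $R$-bilinear.
\item[(A2)] $Y(A,z)\vac\in A+zU_\lam\jump{z}$.
\item[(A3)] $[T,Y(A,z)]=\partial_zY(A,z)$ and $T\vac=0$.
\item[(A4)] There is an $N$ such that $(z-w)^N(P-Q)=0$ on $U_\nu$, where $P$
and $Q$ are as in \eqref{PQ}.
\end{itemize}
The equality $T\vac=0$ is part of the compatibility condition of \cite{IS}. As
there, the operators are extended by base change, so the axioms hold with any
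three elements of $\Lambda$ in place of $\lam,\mu,\nu$. By \eqref{key}, the
compositions and products above are ordinary ones modulo each $\m^k$. This
defines them as series with coefficients in the completions.

\begin{remark}\label{completion}
The completion $\overline{U}_\alpha$ used in \cite[Section 3.2]{IS} comes from
a separated filtration with $\m^kU_\alpha\subset F^{\ell+k}$. There is
therefore a map $\widehat{U}_\alpha\to\overline{U}_\alpha$, and our conclusions
hold in $\overline{U}_\alpha$ as well. The axioms do not depend on this choice,
since cancelling an invertible exponential turns them into identities without
completion. Indeed, (A3) becomes $[T,Y']=(\partial_z+\partial_z\irr)Y'$, and
(A4), applied to $C\in U_\nu$, becomes $(z-w)^N(X_1-X_2)=0$, where
\begin{align*}
X_1&=e^{\irr(z;\lam,\mu)-\irr(z-w;\lam,\mu)}_{|z|>|w|}\,Y'(A,z)Y'(B,w)C
\in U_{\lam+\mu+\nu}\pole{z}\pole{w},\\
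X_2&=e^{\irr(w;\mu,\lam)-\irr(w-z;\mu,\lam)}_{|w|>|z|}\,Y'(B,w)Y'(A,z)C
\in U_{\lam+\mu+\nu}\pole{w}\pole{z}.
\end{align*}
These memberships hold because the two exponents lie in $wR[z^{-1}]\jump{w}$
and $zR[w^{-1}]\jump{z}$.
\end{remark}

\section{The three-point function and the operator product expansion}
In this section we prove the main theorem. Fix $k\geq1$ and put
\[
W\coloneqq\bigoplus_{\alpha\in\Lambda}U_\alpha/\m^kU_\alpha .
\]

\subsection{Reduction to ordinary locality}
\begin{lemma}\label{reduction}
The map $Y$ induces an $R$-bilinear map $W\times W\to W\pole{z}$ which
satisfies {\rm(A2)} and {\rm(A3)}. For $A,B\in W$, we have
$(z-w)^N[Y(A,z),Y(B,w)]=0$ for large $N$.
\end{lemma}
\begin{proof}
The first assertion follows from (A1) and \eqref{key}. For the second, we may
assume that $A$ and $B$ come from $U_\alpha$ and $U_\beta$. Choose $L$ such
that $p_\pm(x)=x^Le^{\pm\irr(x;\alpha,\beta)}$ are polynomials modulo $\m^k$.
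Multiplying (A4) by $(z-w)^L$ gives
\[
(z-w)^Np_-(z-w)\,[Y(A,z),Y(B,w)]=0.
\]
Now multiply by $p_+(z-w)$ and use $p_+(x)p_-(x)=x^{2L}$.
\end{proof}

\subsection{The three-point function}
\begin{proposition}\label{three}
For $A,B,C\in W$, there is an $H\in W\{z,w\}$ such that
\begin{gather*}
\iota_1H=Y(A,z)Y(B,w)C,\qquad \iota_2H=Y(B,w)Y(A,z)C,\\
\iota_3H=Y(Y(A,x)B,w)C.
\end{gather*}
\end{proposition}
\begin{proof}
For $A_1,\dots,A_n\in W$ and large $N$, put
\[
\Phi(z_1,\dots,z_n)\coloneqq
\prod_{i<j}(z_i-z_j)^N\cdot Y(A_1,z_1)\cdots Y(A_n,z_n)\vac .
\]
By Lemma \ref{reduction}, the operators may be written in any order. Write
$Y(A_i,z_i)$ last. Then (A2) shows that $\Phi$ has no negative powers of $z_i$,
and that setting $z_i=0$ replaces $Y(A_i,z_i)\vac$ by $A_i$. In particular
$\Phi\in W\jump{z_1,\dots,z_n}$. Since $\sum_i\partial_{z_i}$ kills the
prefactor, (A3) gives $T\Phi=\sum_i\partial_{z_i}\Phi$. By Taylor's formula,
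\[
\Phi(z_1+w,\dots,z_n+w)=e^{wT}\Phi(z_1,\dots,z_n).
\]
For a pair $(D,C)$, the case $\Phi(w,0)=e^{wT}\Phi(0,-w)$ reads
\[
Y(D,w)C=e^{wT}Y(C,-w)D
\]
after cancelling $w^N$. For the triple $(A,B,C)$, put $q=(zwx)^N$, where
$z=w+x$. Then
\begin{align*}
\Phi(z,w,0)&=q\,Y(A,z)Y(B,w)C=q\,Y(B,w)Y(A,z)C,\\
\Phi(w+x,w,0)&=e^{wT}\Phi(x,0,-w)=q\,e^{wT}Y(C,-w)Y(A,x)B\\
&=q\,Y(Y(A,x)B,w)C.
\end{align*}
So we may take $H=\Phi(z,w,0)/q$.
\end{proof}

\subsection{The operator product expansion}
\begin{definition}[Normally ordered product]\label{NOP}
For $A\in U_\lam$ and $B\in U_\mu$, with $P$ and $Q$ as in \eqref{PQ}, we set
\[
\nop{Y(A,z)Y(B,w)}\coloneqq P_++Q_- .
\]
\end{definition}

\begin{theorem}[Operator product expansion]\label{ope}
Let $A\in U_\lam$ and $B\in U_\mu$, and define $A'_{(n)}B\in U_{\lam+\mu}$ by
\eqref{modes}. Then \eqref{OPE} holds on $U_\nu$. For $C\in U_\nu$, the series
$\nop{Y(A,z)Y(B,w)}\,C$ lies in $W\jump{z,w}[z^{-1},w^{-1}]$ modulo each
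$\m^k$. It can therefore be restricted to $z=w$, and
\begin{equation}\label{taylor}
\frac{1}{n!}\,\partial_z^n\,\nop{Y(A,z)Y(B,w)}\,\Big|_{z=w}
=Y(A'_{(-n-1)}B,w)\qquad(n\geq0).
\end{equation}
\end{theorem}
\begin{proof}
It is enough to work modulo $\m^k$ for each $k$. Take $H$ as in
Proposition \ref{three}. By \eqref{key},
\[
G\coloneqq e^{-\irr(z-w;\lam,\mu)}H
\quad\text{and}\quad
\Sigma\coloneqq\sum_{n\geq0}\frac{Y(A'_{(n)}B,w)C}{(z-w)^{n+1}}
\]
belong to $W\{z,w\}$. Put $K=G-\Sigma$. By \eqref{modes} we have
$\iota_3G=\sum_{n\in\Z}Y(A'_{(n)}B,w)C\,x^{-n-1}$, so
\begin{equation}\label{K}
\iota_3K=\sum_{n\geq0}Y(A'_{(-n-1)}B,w)C\,x^n .
\end{equation}
Write $K=\psi/(zwx)^L$ with $\psi\in W\jump{z,w}=W\jump{x,w}$. Since \eqref{K}
has no negative powers of $x$, the series $\psi$ is divisible by $x^L$. Hence
$K\in W\jump{z,w}[z^{-1},w^{-1}]$, and $\iota_1K=\iota_2K=K$. It follows that
\[
PC=\iota_1G=\iota_1\Sigma+K,\qquad QC=\iota_2G=\iota_2\Sigma+K.
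\]
The series $\iota_1\Sigma$ has only negative powers of $z$, and
$\iota_2\Sigma$ has only non-negative ones. Thus $P_+C=K_+$ and $Q_-C=K_-$,
that is, $K=\nop{Y(A,z)Y(B,w)}\,C$. Multiplying $PC=\iota_1\Sigma+K$ by
$e^{\irr(z-w;\lam,\mu)}_{|z|>|w|}$ gives \eqref{OPE}, and \eqref{K} is
\eqref{taylor}.
\end{proof}

By \eqref{taylor}, the restriction of the normally ordered product to $z=w$ is
a vertex operator. So it is an irregular field with irregularity
$\irr(w;\lam+\mu,\nu)$, and it is local, in the sense of (A4), with every
vertex operator.

\subsection{Associativity and uniqueness}
The other two general theorems of \cite{IS} were not needed above, but they
follow quickly. The first is \cite[Theorem 4.6]{IS}, divided by
$e^{\irr(w;\mu,\nu)}$.

\begin{corollary}[Associativity]
Let $A\in U_\lam$, $B\in U_\mu$, $C\in U_\nu$, and put
$E=e^{-\irr(z-w;\lam,\mu)-\irr(z;\lam,\nu)-\irr(w;\mu,\nu)}$. Then
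\[
\iota_1(E)\,Y(A,z)Y(B,w)C,\quad \iota_2(E)\,Y(B,w)Y(A,z)C,\quad
\iota_3(E)\,Y(Y(A,x)B,w)C
\]
are the three expansions of one element of $U_{\lam+\mu+\nu}\{z,w\}$.
\end{corollary}
\begin{proof}
The first two series are $X_1$ and $X_2$ of Remark \ref{completion}. The
series $(z-w)^NX_1=(z-w)^NX_2$ has powers bounded below in both variables.
Hence $X_1=\iota_1X$ and $X_2=\iota_2X$ for some
$X\in U_{\lam+\mu+\nu}\{z,w\}$. Modulo $\m^k$, Proposition \ref{three} gives
$\iota_1X=\iota_1(EH)$, so $X=EH$. Thus $\iota_3X$ agrees with the third series
modulo every $\m^k$.
\end{proof}

\begin{remark}
For the uniqueness theorem \cite[Theorem 4.1]{IS}, one has to show that an
irregular field $Z(z)$ vanishes if it kills $\vac$ and satisfies (A4) with
every $Y(B,w)$. Modulo $\m^k$, the proof of Lemma \ref{reduction} gives
ordinary locality, and Goddard's argument applies: we have
$(z-w)^NZ(z)Y(B,w)\vac=0$, and $w=0$ gives $Z(z)B=0$.
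\end{remark}

\section{An example in the irregular Heisenberg algebra}
In this section we show that the normally ordered product had to be changed.
The product of \cite[Definition 4.7]{IS}, acting on $U_\nu$, is
\begin{equation}\label{old}
e^{\irr(z;\lam,\nu)+\irr(w;\mu,\nu)}
\bigl(Y'(A,z)_+Y'(B,w)+Y'(B,w)Y'(A,z)_-\bigr).
\end{equation}

Consider the irregular vertex algebra $\mathcal{F}^{(1)}$ of
\cite[Sections 1.3 and 5]{IS}. It is built from the Fock space with
$[a_m,a_n]=m\delta_{m+n,0}$ and $a_n\vac=0$ for $n\geq0$. Its irregularity is
$\lam\mu/z^2$, its coherent state is $\coh{\lam}=e^{\lam a_{-1}}\vac$, and
\[
Y(\coh{\lam},z)=e^{\lam a(z)_+}e^{\lam a(z)_-},\qquad
a(z)=\sum_{n\in\Z}a_nz^{-n-1}.
\]

\begin{proposition}\label{counter}
Let $A=\coh{\lam}$ and $B=\coh{\mu}$. If the normally ordered product is
defined by \eqref{old}, then \eqref{OPE} fails, whichever states are put in the
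singular part.
\end{proposition}
\begin{proof}
We apply everything to $\vac$, so $\nu=0$, and expand in $|z|>|w|$. Since
$[a(z)_-,a(w)_+]=(z-w)^{-2}$, we have
\[
Y(A,z)Y(B,w)\vac=e^{\lam\mu/(z-w)^2}\,\mathcal{E},\qquad
\mathcal{E}\coloneqq e^{\lam a(z)_++\mu a(w)_+}\vac .
\]
Here $\mathcal{E}$ is a power series in $z$ and $w$. Because
$Y'(A,z)_-\vac=0$, the value of \eqref{old} on $\vac$ is
\[
\mathcal{E}'\coloneqq
\bigl(e^{\lam\mu/(z-w)^2-\lam\mu/z^2}\,\mathcal{E}\bigr)_+
=\mathcal{E}+2\lam\mu\,w\,\bigl(z^{-3}\mathcal{E}|_{w=0}\bigr)_++O(w^2).
\]
Any singular part has only negative powers of $z$. So \eqref{OPE} would give
$\mathcal{E}=\mathcal{E}'$. However,
$\mathcal{E}|_{w=0}=\exp\bigl(\lam\sum_{n\geq1}a_{-n-1}z^n\bigr)\coh{\lam+\mu}$,
and the coefficient of $z^0w^1$ in $\mathcal{E}'-\mathcal{E}$ is
\[
2\lam\mu\Bigl(\lam a_{-4}+\lam^2a_{-2}a_{-3}+\frac{\lam^3}{6}a_{-2}^3\Bigr)
\coh{\lam+\mu}\neq0.\qedhere
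\]
\end{proof}

\begin{remark}
With Definition \ref{NOP} we have $P\vac=Q\vac=\mathcal{E}$, so the normally
ordered product gives $\mathcal{E}$, as it should. The example also locates
the gap in the proof of \cite[Theorem 4.10]{IS}. That proof applies the
uniqueness theorem after comparing two fields on the vacuum at $w=0$ only. The
restrictions of $\mathcal{E}$ and $\mathcal{E}'$ to $z=w$ do agree at $w=0$,
but they differ in the first order.
\end{remark}

\section*{Concluding remarks}
The proof of Theorem \ref{ope} uses only (A1)--(A4). Derivatives in the
internal parameters, the singular locus and conformal structures play no role.
It therefore covers singular irregular vertex algebras, such as the Virasoro
example of \cite[Section 6]{IS}, together with the non-singular ones. The
coherent state axiom enters only if one wants the special case
$\nop{Y(\coh{\lam},w)Y(\coh{\mu},w)}=Y(\coh{\lam+\mu},w)$ of \eqref{taylor},
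which is \cite[Corollary 4.11]{IS} with the corrected product.

\end{document}
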